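\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Dynamics of Selfavoiding Polymers beyond Perturbation Theory\\
Two-Sided Bounds for the Rouse and Zimm Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $z=2+D/\nu$ for a selfavoiding manifold of internal dimension
$D$ is known to all orders in perturbation theory. For polymers ($D=1$) we
derive it without any expansion. Assuming only standard scaling bounds on the
equilibrium pair distribution, we prove that the mean square displacement of
a monomer lies between two constant multiples of $t^{2/z}$, with $z=2+1/\nu$.
The interaction may have any strength, and may contain hard cores which forbid
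chain crossing. With hydrodynamic interactions in three dimensions, the same
construction gives $z=3$ without preaveraging. For weak selfavoidance in
$d\ge5$ the static input is a theorem and the Rouse result is unconditional.
For membranes we obtain the inequality $z\ge 2+D/\nu$.
\end{abstract}

\maketitle

\noindent
A monomer of a long polymer or of a tethered membrane moves subdiffusively:
its mean square displacement grows as $t^{2/z}$. For local friction (model A,
or Rouse model), scaling arguments for polymers \cite{DeGennes} and membranes
\cite{KKN} give $z=2+D/\nu$, where $D$ is the internal dimension and $\nu$
the full size exponent. For polymers this is supported by low-order
renormalization group calculations \cite{AlNoaimi,OonoFreed} and by
simulations \cite{Panja}.

The strongest analytical result is due to Wiese, who established the relation
to all orders in perturbation theory \cite{WieseI}. He also obtained $z=d$ in
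the presence of hydrodynamic interactions (Zimm model), provided that their
coupling flows to a nontrivial fixed point \cite{WieseII}. These expansions
start from a Gaussian manifold which passes freely through itself. They do not
control strong coupling, nor the constraint that a real chain cannot cross
itself. Outside perturbation theory, as far as we know, only one direction has
been available: the slow diffusion of the center of mass bounds the relaxation
time from below. Sokal, reviewing this bound for local lattice dynamics,
considered it probable that it is not exact for the selfavoiding walk
\cite{Sokal}.

Here we prove the missing direction for chains in continuous space. The only
input is static. The idea is to move a piece of the chain as a linkage of
rigid parts, and to average over the positions of the hinges.

The chain has monomers $r_0,\dots,r_N\in\R^d$, $d\ge2$, and the Hamiltonian
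\begin{equation}\label{H}
H=\sum_{i=1}^N U(|r_i-r_{i-1}|)+\sum_{j-i\ge2}V(|r_j-r_i|)\ .
\end{equation}
The bond potential $U$ is locally bounded on an open interval of lengths and
infinite outside, with $\rme^{-U}$ integrable on $\R^d$. The pair potential
$V$ is infinite below a hard-core diameter $a\ge0$, bounded on $[a,b]$ and
zero beyond $b$. It need not be small or smooth. Springs with soft repulsion
are included, and so are hard spheres on tethers too short to allow crossing.
Brackets denote the normalized average with weight $\rme^{-H}$ over the bond
vectors.

The dynamics is the reversible diffusion with generator
\begin{equation}\label{gen}
\rme^{H}\,\nabla\cdot \rme^{-H}M\,\nabla\ ,
\end{equation}
reflected at hard walls and started in equilibrium. Precisely, it is defined
by closing the form $\int\rme^{-H}\,\nabla f\cdot M\nabla f$ on smooth
functions of compact support. In the Rouse model the mobility is $M=1$. In the
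Zimm model, which we consider for $d=3$, it is
\begin{equation}\label{zimm}
M_{ij}=\delta_{ij}+T(r_i-r_j)\ ,\qquad
T(y)=\eta\int\frac{\rmd^3q}{(2\pi)^3}\,
\frac{\rme^{iq\cdot y}}{q^2}\left(1-\frac{q\otimes q}{q^2}\right)
\left(\frac{\sin |q|a_h}{|q|a_h}\right)^2 ,
\end{equation}
with any $\eta>0$ and any hydrodynamic radius $a_h>0$. This is the
Rotne--Prager--Yamakawa tensor \cite{RPY}, which obeys $|T(y)|\le C/(1+|y|)$.
We follow the first Cartesian component of a monomer $x$ with
$N/4\le x\le 3N/4$,
\begin{equation}
\Delta(t)=\av{\big(r_x^{(1)}(t)-r_x^{(1)}(0)\big)^2}\ .
\end{equation}
Throughout, $c$ and $C$ are positive constants which do not depend on $N$, on
$t$, on monomer labels or on the scale considered.

The static input consists of two upper bounds on the equilibrium density
$P_{ij}(y)$ of $r_j-r_i$. The first is that, for every $p\ge1$,
\begin{equation}\label{S1}
\av{|r_j-r_i|^p}\le C_p\,|j-i|^{p\nu}\ .
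\end{equation}
The second is that, for $n\ge1$ and every interval $I$ of at most $8n$ bonds,
\begin{equation}\label{S2}
\frac1{n^2}\sum_{i,j\in I,\ j-i\ge n}P_{ij}(y)\le
\frac{C}{n^{\nu d}}\left(\frac{1+|y|}{n^{\nu}}\right)^{\theta} .
\end{equation}
The exponents are required to satisfy
\begin{equation}\label{S3}
\tfrac12\le\nu<1\ ,\qquad \theta\ge0\ ,\qquad \sigma:=d+\theta>2/\nu\ .
\end{equation}
These bounds express the usual scaling form of the pair distribution, and
$\theta$ is des Cloizeaux's contact exponent $\theta_2$ for interior monomers
\cite{Cloizeaux}. The last inequality says that the number
$n^{2-\nu\sigma}$ of contacts counted by \eqref{S2} decreases with $n$. The
accepted values are $\nu=3/4$, $\theta=19/12$ in $d=2$ \cite{Exact2d}, and
$\nu\approx0.588$ \cite{Clisby}, $\theta\approx0.7$ \cite{Cloizeaux} in $d=3$.
They give $\nu\sigma=43/16$ and $\nu\sigma\approx2.2$. In these two dimensions
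we take static scaling as given. For weak selfavoidance in $d\ge5$ it is
verified at the end of this letter.

We claim that \emph{for every chain \eqref{H} which satisfies
\eqref{S1}--\eqref{S3}, and all sufficiently large $N$,}
\begin{equation}\label{claim}
c\,t^{2/z}\le\Delta(t)\le C\,t^{2/z}\qquad\mbox{for}\quad 1\le t\le N^{z\nu}\ ,
\end{equation}
\emph{where $z=2+1/\nu$ in the Rouse model and $z=3$ in the Zimm model.}

The first step is to bound $\Delta$ on both sides by a static variational
problem. Principles of this kind are familiar for transport coefficients
\cite{Fixman,Spohn,Shapira}; we need one at finite time. Put
$e=\nabla r_x^{(1)}$, a constant unit vector in configuration space, and
\begin{equation}\label{K}
K(t)=\inf_g\av{g^2+t\,(e+\nabla g)\cdot M(e+\nabla g)}\ ,
\end{equation}
where $g$ runs over functions of the bond vectors in the domain of the form.
Then
\begin{equation}\label{KD}
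2K(t)\le\Delta(t)\le4K(t)\ .
\end{equation}
To see this, let \eqref{gen} act on $\exp(iqr_x^{(1)})f$, where $f$ depends
on the bonds only. By translation invariance, $f$ evolves with the positive
self-adjoint operator whose form is
$\mathcal E_q(f)=\langle|M^{1/2}(\nabla f+iq\,ef)|^2\rangle$. If $\mu_q$ is
the spectral measure of the constant function $1$ for this operator, then
\begin{align}
\av{1-\cos q\big(r_x^{(1)}(t)-r_x^{(1)}(0)\big)}
&=\int(1-\rme^{-Et})\,\rmd\mu_q(E)\ ,\label{sp1}\\
\inf_f\left\{\av{|f-1|^2}+t\,\mathcal E_q(f)\right\}
&=\int\frac{Et}{1+Et}\,\rmd\mu_q(E)\ .\label{sp2}
\end{align}
The ratio of the two integrands lies between 1 and 2. Divide by $q^2$ and let
$q\to0$. The left side of \eqref{sp1} tends to $\Delta/2$, by Fatou's lemma
and $1-\cos y\le y^2/2$. In \eqref{sp2} write $f=1+iqg$. This gives the
functional in \eqref{K}, with $iq\,eg$ added to $e+\nabla g$. Since
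$e\cdot Me$ is constant, the addition changes the functional by a factor
$1+O(q\sqrt t)$, uniformly in $g$. The limit is therefore $K$, and \eqref{KD}
follows.

Any trial function now bounds $\Delta$ from above. Let $r_B$ be the center of
mass of a set $B$ of monomers, and take $g=r_B^{(1)}-r_x^{(1)}$:
\begin{equation}\label{upper}
\Delta(t)\le4\av{|r_B-r_x|^2}+\frac{4t}{|B|^2}\sum_{i,j\in B}\av{M_{ij}^{(11)}}\ .
\end{equation}
So far the connectivity has played no role. For a membrane in the Rouse model,
let $B$ be a patch of $\ell^D$ monomers around $x$. The analogue of \eqref{S1}
with $p=2$ gives $\Delta\le C(\ell^{2\nu}+t\ell^{-D})$. Choosing
$\ell^{D+2\nu}$ of order $t$, which is possible as long as the patch fits into
the membrane, we find
\begin{equation}\label{membrane}
\Delta(t)\le C\,t^{2\nu/(D+2\nu)}\ ,\qquad\mbox{i.e.}\quad z\ge2+D/\nu\ .
\end{equation}
This is the center-of-mass argument mentioned above, applied to a patch.

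For a lower bound we need a trial motion instead. Let $v=(v_0,\dots,v_N)$ be
bounded monomer velocities depending on the bonds. Suppose that their
divergence $\psi$ with respect to the Gibbs weight, defined by
$\av{v\cdot\nabla g}=-\av{\psi g}$ for all $g$, is square integrable. Then
$\av{e\cdot v}=\av{v\cdot(e+\nabla g)}+\av{\psi g}$, and the Cauchy--Schwarz
inequality with \eqref{KD} gives
\begin{equation}\label{lower}
\Delta(t)\ge\frac{2\av{e\cdot v}^2}{\av{\psi^2}+t^{-1}\av{v\cdot M^{-1}v}}\ .
\end{equation}
For every integer $\ell$ between a constant $\ell_0$ and $N/36$, and with
$R=\ell^\nu$, we shall construct $v$ such that
\begin{equation}\label{goal}
\av{e\cdot v}\ge cR\ ,\qquad \av{\psi^2}\le C\ ,\qquad
\av{v\cdot M^{-1}v}\le CR^z\ .
\end{equation}
The difficulty is the second condition: the monomer has to move by $R$ while
the Gibbs weight changes only by an amount of order one.

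We begin with three consequences of the static input. The first is
Kolmogorov's continuity estimate. For $0<\gamma<\nu$ and an interval $I$ of at
most $12n$ bonds,
\begin{equation}\label{holder}
\av{\max_{i<j\in I}\frac{|r_j-r_i|}{n^{\nu-\gamma}(j-i)^\gamma}}\le C\ .
\end{equation}
Indeed, cut $I$ into blocks of $2^m$ bonds. By \eqref{S1}, the longest of
their end-to-end vectors has mean length at most $C2^{m\nu}(n/2^m)^{1/p}$. Any
$[i,j]$ is a union of at most two blocks of each length $2^m\le j-i$. Taking
$1/p<\nu-\gamma$ and summing over $m$ gives \eqref{holder}.

The second is that the two sides of a monomer rarely come close to each other.
We say that a pair $(i,j)$ \emph{spans} $k$ if $i<k<j$. For $n=2,4,8,\dots$,
let $d_k(n)$ be the smallest distance $|r_j-r_i|$ among the pairs which span
$k$ and have $n\le j-i<2n$. Then there is a $\kappa>0$ such that
\begin{equation}\label{gap}
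\Prob\big(d_k(n)\le\delta n^\nu\big)\le C\delta^\kappa\ .
\end{equation}
It suffices to treat small $\delta$. All these pairs lie in
$I=[k-2n,k+2n]\cap[0,N]$. If $\delta n^\nu\le1$, integration of \eqref{S2}
bounds the probability by $Cn^{2-\nu\sigma}(\delta n^\nu)^d$. This is at most
$C\delta^\kappa$ for $\kappa\le\min(d,\sigma-2/\nu)$.

If $\delta n^\nu>1$, use \eqref{S3} to choose $\gamma<\nu$ and $\tau>0$ with
$2(1+\tau)/\gamma<\sigma$, and put $n'=\delta^{(1+\tau)/\gamma}n\le n/4$.
Except with probability $C\delta^\tau$, the maximum in \eqref{holder} is at
most $\delta^{-\tau}$. Shifting a label by up to $n'$ then moves the monomer
by at most $\delta n^\nu$. Shifting $i$ and $j$ inwards, one close pair thus
produces at least $n'^2$ pairs at distance at most $3\delta n^\nu$, whose
labels differ by at least $n/2$. By \eqref{S2}, the mean number of such pairs
is at most $Cn^2\delta^\sigma$. Markov's inequality bounds the probability in
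\eqref{gap} by $C\delta^\tau+C\delta^{\sigma-2(1+\tau)/\gamma}$, as required.

The third consequence is that, for an interval $B$ of $\ell$ monomers,
\begin{equation}\label{inverse}
\frac1{\ell^2}\sum_{i\ne j\in B}\av{|r_j-r_i|^{-\alpha}}\le CR^{-\alpha}
\qquad\mbox{if}\quad 0<\alpha<1/\nu\ .
\end{equation}
For $n=1,2,4,\ldots\le\ell$, the pairs with $n\le j-i<2n$ are covered by
$C\ell/n$ intervals as in \eqref{S2}. Since $\alpha<d$, each interval
contributes at most $Cn^{2-\alpha\nu}$, as one sees by splitting the integral
at $|y|=n^\nu$. The sum over $n$ is dominated by $n\sim\ell$, which gives
\eqref{inverse}. Taking $\alpha=1$ for the Zimm model, \eqref{upper} becomes
in both models
\begin{equation}\label{upper2}
\Delta(t)\le CR^2\,(1+t/R^z)\ .
\end{equation}

We now construct the linkage. It is an infinitesimal combination of pivot
moves \cite{MadrasSokal} which leaves the rest of the chain in place, in the
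spirit of the local deformations of G\=o and Scheraga \cite{Go}. Define a
window $\Lambda$ and five blocks of $\ell$ labels,
\begin{equation}
\Lambda=[x-3\ell,x+9\ell]\ ,\quad I_1=[x-2\ell,x-\ell)\ ,\quad
I_s=[x+(2s-3)\ell,\,x+(2s-2)\ell)\quad(s=2,\dots,5)\ .
\end{equation}
A set of hinges is $Q=(k_1,\dots,k_5)$ with $k_s\in I_s$. Let $y_\parallel$
be the projection of $y$ onto the $(1,2)$-plane, let
$Jy=(-y^{(2)},y^{(1)},0,\dots,0)$, and put $\xi_i=(r_i-r_x)_\parallel/R$. The
five vectors
\begin{equation}
\zeta_s=\big(1,\ \xi_{k_s}^{(1)},\ \xi_{k_s}^{(2)},\ |\xi_{k_s}|^2\big)\in\R^4
\end{equation}
obey the linear relation
\begin{equation}\label{closure}
\sum_{s=1}^5\Omega_s\zeta_s=0\ ,\qquad
\Omega_s=(-1)^s\det(\zeta_{s'})_{s'\ne s}\ .
\end{equation}
Turning the chain at hinge $k_s$ with angular velocity $\Omega_s$ gives the
monomers the velocities
\begin{equation}\label{Y}
Y_i=\sum_{s:\,k_s<i}\Omega_s\,J(r_i-r_{k_s})\ .
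\end{equation}
They vanish for $i\le k_1$. By the first three components of \eqref{closure}
they also vanish for $i\ge k_5$. (The fourth component is needed only for the
Zimm model.) For the tagged monomer,
\begin{equation}
e\cdot Y=R\,h\ ,\qquad h=\Omega_1\,\xi_{k_1}^{(2)}\ .
\end{equation}
Let $L_s$, $s=1,\dots,4$, generate the common rotation in the $(1,2)$-plane of
all bond vectors between $k_s$ and $k_{s+1}$. On functions of the bonds,
\begin{equation}
Y\cdot\nabla=\sum_{s=1}^4w_sL_s\ ,\qquad w_s=\Omega_1+\dots+\Omega_s\ .
\end{equation}
These rotations preserve the Lebesgue measure, the bond lengths, and the
distance of every pair which spans no hinge. Since they all act in the same
plane, they commute, even for different sets of hinges.

Next we show that the linkage does move the tagged monomer. Choose the $k_s$
uniformly in their blocks, independently of each other and of the
configuration. We claim that there is a constant $h_0>0$ such that, for
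$\ell\ge\ell_0$,
\begin{equation}\label{nondeg}
\Prob(|h|\ge h_0)\ge\tfrac34\ .
\end{equation}
The reason is that a curve of dimension $1/\nu>1$ cannot stay near a line or a
circle. Fix $\Xi\ge1$ and $A_*>0$, and consider the polynomials
\begin{equation}\label{poly}
A(\xi)=A_0+A_1\cdot\xi+A_2|\xi|^2\ ,\qquad\max(|A_1|,|A_2|)\ge A_*\ .
\end{equation}
For $\delta<1$, the set $\{|\xi|\le\Xi,\ |A(\xi)|\le\delta^2\}$ lies within
$C\delta$ of a line or a circle, with $C$ depending on $\Xi$ and $A_*$ only.
For $A_2=0$ this is clear. Otherwise the set lies in an annulus about
$-A_1/2A_2$, with radii $0\le\rho_1\le\rho_2$ such that
$|A_2|(\rho_2^2-\rho_1^2)\le2\delta^2$. If $|A_2|\ge A_*/4\Xi$, the width is
at most $(8\Xi/A_*)^{1/2}\delta$. If not, the center is at distance at least
$2\Xi$ from the origin. The set is then empty unless $|A_2|\rho_2\ge A_*/4$,
in which case the width is at most $8\delta^2/A_*$.

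Each such set can therefore be cut into $C/\delta$ pieces of diameter at most
$\delta$. Let $\phi$ be the largest fraction of the labels $i\in I_s$ for
which $\xi_i$ lies in one and the same such set. By the Cauchy--Schwarz
inequality, $\phi^2$ is at most $C/\delta$ times the fraction of pairs
$i,j\in I_s$ with $|\xi_i-\xi_j|\le\delta$. Choose $1<\alpha<1/\nu$. As
$\alpha<2$, rotation invariance gives
$\av{|\xi_i-\xi_j|^{-\alpha}}=CR^\alpha\av{|r_i-r_j|^{-\alpha}}$. Hence, by
\eqref{inverse},
\begin{equation}\label{phi}
\av{\phi^2}\le C\left(\delta^{\alpha-1}+\frac1{\delta\ell}\right) .
\end{equation}

Now let $\mathcal D_m$ be the determinant of the first $m$ components of
$\zeta_2,\dots,\zeta_{m+1}$, so that $\mathcal D_1=1$ and
$\mathcal D_4=-\Omega_1$. For $m=2,3,4$, $\mathcal D_m$ is a polynomial of the
form \eqref{poly} in $\xi_{k_{m+1}}$, and one of its nonconstant terms has the
coefficient $\mathcal D_{m-1}$. Use \eqref{holder} to fix $\Xi$ such that all
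$|\xi_i|\le\Xi$ in $\Lambda$, except with probability $1/20$. Apply
\eqref{phi} to $\mathcal D_2,\mathcal D_3,\mathcal D_4$ in turn, taking for
$A_*$ the lower bound from the previous step, and finally to
$\xi_{k_1}^{(2)}$ with $A_*=1$. Each time $\delta$ can be chosen so small, and
then $\ell_0$ so large, that a probability of at most $1/20$ is lost. This
proves \eqref{nondeg}.

The linkage has to be switched off before its parts collide. Put $\beta=1/20$
and $\omega(n)=\min(1,n/\ell)$. Let $a_n=a$ for $n<n_0$ and $a_n=b$ for
$n\ge n_0$, where $n_0$ is a power of two chosen below. We measure the
extension of the window and the clearance at a hinge by
\begin{equation}\label{SG}
S=\max_{i<j\in\Lambda}\frac{|r_j-r_i|}{R\,\omega(j-i)^{\nu-\beta}}\ ,\qquad
G_k=\min_{0\le i<k<j\le N}
\frac{|r_j-r_i|-a_{j-i}}{R\,\omega(j-i)^{\nu+\beta}}\ .
\end{equation}
Note that the minimum runs over the whole chain. With $\chi(y)$ equal to $0$
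for $y\le1$, to $1$ for $y\ge2$ and linear in between, the cutoff is
\begin{equation}
\Phi_Q=\chi\!\left(\frac1{\E S}\right)
\prod_{s=1}^5\chi\!\left(\frac{G_{k_s}}{\E}\right) .
\end{equation}
On its support $S\le1/\E$ and all $G_{k_s}\ge\E$.

The constants $n_0$ and $\E<1$ can be chosen, independently of $\ell$, $N$ and
$Q$, such that
\begin{equation}\label{likely}
\Prob(\Phi_Q=1)\ge\tfrac34\ .
\end{equation}
First, $\Prob(S>1/2\E)\le C\E$ by \eqref{holder}. If $G_k<2\E$ is caused by a
pair with $j-i\ge n_0$, then $d_k(n)\le\delta_nn^\nu$ for some dyadic
$n\ge n_0$, where
\begin{equation}
\delta_n=b\,n^{-\nu}+C\E\min\big((n/\ell)^\beta,(\ell/n)^\nu\big)\ .
\end{equation}
By \eqref{gap} this has probability at most
$C\sum_n\delta_n^\kappa\le C(n_0^{-\nu\kappa}+\E^\kappa)$. Otherwise one of
fewer than $n_0^2$ pairs has a distance between $a$ and $a+2\E n_0^\nu$. By
\eqref{S2}, the probability of this tends to zero with $\E$ at fixed $n_0$.
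Taking first $n_0$ large and then $\E$ small gives \eqref{likely}. From now on
both are fixed, and $c$, $C$ may depend on them.

Pairs with $j-i<n_0$ can still interact across a hinge. Let $W_Q$ be the sum
of $V$ over those of them which span a hinge of $Q$, with infinite values
replaced by zero. Then $|W_Q|\le C$. Our trial motion is
\begin{equation}\label{v}
v=\frac1{\ell^5}\sum_QX_Q\ ,\qquad X_Q=\rme^{W_Q}\,\Phi_Q\,h\,Y\ ,
\end{equation}
where $h$ and $Y$ belong to $Q$. Since
$e\cdot X_Q=\rme^{W_Q}\Phi_QRh^2\ge0$, equations \eqref{nondeg} and
\eqref{likely} give the first condition in \eqref{goal}.

To compute the divergence, let $H_Q$ be the Hamiltonian without the pairs
which span a hinge of $Q$. It is invariant under the $L_s$. On the support of
$\Phi_Q$, the spanning pairs with $j-i\ge n_0$ are out of range and the
others are outside the hard core, so that $\rme^{-H+W_Q}=\rme^{-H_Q}$.
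Integration by parts along the rotations therefore produces neither forces nor
boundary terms, and the divergence of $X_Q$ is
\begin{equation}\label{psi}
\psi_Q=\rme^{W_Q}\sum_{s=1}^4L_sf_s\ ,\qquad f_s=\Phi_Q\,h\,w_s\ .
\end{equation}

We need the derivative of $f_s$ along a rotation $L'$ which belongs to a
second set of hinges $Q'$. Put
\begin{equation}
m=1+\min_s|k_s-k_s'|\le\ell\ .
\end{equation}
For any $i<j$ one has $L'(r_j-r_i)=J(r_{j'}-r_{i'})$, where
$[i',j']\subset\Lambda$ is the rotated part of $[i,j]$; the derivative is zero
if there is no such part. Hence
\begin{equation}\label{speed}
|L'(r_j-r_i)|\le S\,R\,\omega(j-i)^{\nu-\beta}\ .
\end{equation}
It follows that $|L'S|\le S$. It also follows that $hw_s$, a polynomial in the
$\xi_k$, is bounded together with its derivative where $S\le1/\E$. A distance
entering $G_{k_s}$ changes under $L'$ only if the pair also spans a hinge of
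$Q'$, which forces $j-i>m$. So \eqref{SG} and \eqref{speed} give
$|L'G_{k_s}|\le S(\ell/m)^{2\beta}$. Thus $f_s$ is Lipschitz along the
rotations, with
\begin{equation}\label{Lf}
|L'f_s|\le C\,(\ell/m)^{2\beta}\ .
\end{equation}
For $Q'=Q$ this yields only $|\psi_Q|\le C\ell^{2\beta}$, which is not enough
for \eqref{goal}.

The average over the hinges removes this growth. Let $m\ge n_0$. Then no pair
contributes to both $W_Q$ and $W_{Q'}$, and on the intersection of the
supports of $\Phi_Q$ and $\Phi_{Q'}$
\begin{equation}
\rme^{-H+W_Q+W_{Q'}}=\rme^{-H_{Q\cup Q'}}\ .
\end{equation}
The right side is constant on the torus generated by any two rotations $L$ of
$Q$ and $L'$ of $Q'$. Lipschitz functions on this torus satisfy
$\int(Lf)(L'f')=\int(L'f)(Lf')$, as their Fourier series show. For $f=f_s$ and
$f'=f'_{s'}$, both integrands vanish outside the intersection of the supports.
Therefore
\begin{equation}\label{swap}
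\av{\psi_Q\psi_{Q'}}
=\sum_{s,s'}\av{\rme^{W_Q+W_{Q'}}\,(L'_{s'}f_s)\,(L_sf'_{s'})}\ .
\end{equation}
The same exchange of derivatives underlies the covariance formula for
Skorokhod integrals \cite{Nualart}. Its effect here is that each cutoff is
differentiated at the hinges of the \emph{other} linkage, to which it is much
less sensitive. By \eqref{Lf},
\begin{equation}
\big|\av{\psi_Q\psi_{Q'}}\big|\le C\,(\ell/m)^{4\beta}\ .
\end{equation}
For $m<n_0$ this bound follows directly from $|\psi_Q|\le C\ell^{2\beta}$. A
given value of $m$ occurs for a fraction at most $10/\ell$ of the pairs
$(Q,Q')$. Since $4\beta<1$,
\begin{equation}
\av{\psi^2}\le\frac C\ell\sum_{m=1}^{\ell}\left(\frac\ell m\right)^{4\beta}
\le C\ ,
\end{equation}
which is the second condition in \eqref{goal}.

It remains to bound the dissipation. By convexity it suffices to show that
$Y\cdot M^{-1}Y\le CR^z$ on the support of $\Phi_Q$. In the Rouse model this
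is immediate. At most $10\ell$ monomers move, each with speed at most $CR$,
and $\ell R^2=R^{2+1/\nu}$.

In the Zimm model the solvent has to move with the linkage. Let $u$ be a
continuous incompressible flow of compact support, and $\bar u(y)$ its average
over the sphere of radius $a_h$ about $y$. For any forces $F_i$, Parseval's
formula and \eqref{zimm} give
$\big(\sum_iF_i\cdot\bar u(r_i)\big)^2\le
\eta^{-1}\,(F\cdot TF)\int|\nabla u|^2$. Since $Y\cdot M^{-1}Y$ is the
supremum of $(F\cdot Y)^2/(F\cdot MF)$, it follows that
\begin{equation}\label{diss}
Y\cdot M^{-1}Y\le\frac1\eta\int|\nabla u|^2+\sum_i|Y_i-\bar u(r_i)|^2\ .
\end{equation}

For a hinge $k$, put $\rho_k(y)=\min(1,|y-r_k|/R)$. If $i$ and $j$ lie on
opposite sides of $k$, then
\begin{equation}\label{cusp}
|r_j-r_i|\ge\E R\,\omega(|j-i|)^{\nu+\beta}\ge cR\,\rho_k(r_j)^{5/4}\ .
\end{equation}
For $|j-k|\ge\ell$ the second inequality is trivial. Otherwise $j\in\Lambda$,
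and it follows from $\rho_k(r_j)\le\E^{-1}\omega(|j-i|)^{\nu-\beta}$ and
$(\nu+\beta)/(\nu-\beta)<5/4$.

Consequently there is a function $\Theta_k$, smooth away from $r_k$, which
separates the two sides of the chain. On the ball of radius
$cR\rho_k(r_j)^{5/4}$ about $r_j$, with a smaller $c$, it equals $1$ if $j>k$
and $0$ if $j<k$, and it satisfies
\begin{equation}\label{Theta}
|\nabla^p\Theta_k|\le C\big(R\rho_k^{5/4}\big)^{-p}\ ,\qquad p=0,1,2\ .
\end{equation}
To build it on the shell $2^{-n-1}\le\rho_k\le2^{-n+1}$, $n\ge0$, mollify the
indicator function of a neighborhood of
$\{r_j:\ j>k,\ \rho_k(r_j)\ge2^{-n-2}\}$. Take a small multiple of
$R\,2^{-5n/4}$ for the radius of the mollifier, and twice this for the radius
of the neighborhood. By \eqref{cusp} the result vanishes near all monomers
with $j<k$. A dyadic partition of unity joins the shells.

Let $\Theta_*$ be a smooth cutoff on the scale $R$, equal to $1$ within
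$2R/\E$ of $r_x$ and to $0$ beyond $4R/\E$. We take
\begin{equation}
u=J\nabla\Psi\ ,\qquad
\Psi(y)=\frac12\,\Theta_*(y)\sum_{s=1}^5\Omega_s\,\Theta_{k_s}(y)\,
\big|(y-r_{k_s})_\parallel\big|^2\ .
\end{equation}
This flow is incompressible because $J$ is antisymmetric. The contribution of
the $s$-th term to $u$ is $O(R\rho_{k_s}^{3/4})$ near its hinge, so $u$ is
continuous, and $u(r_i)=Y_i$ for all $i\in\Lambda$. From \eqref{Theta},
$|\nabla u|\le C\sum_s\rho_{k_s}^{-1/2}$, and therefore
\begin{equation}
\int|\nabla u|^2\le CR^3\ ,\qquad
|u(y)-u(y')|^2\le CR\,|y-y'|\quad\mbox{for}\quad|y-y'|\le R\ .
\end{equation}
The monomers of $\Lambda$ thus contribute at most $C\ell R\le CR^3$ to the sum
in \eqref{diss}.

The other monomers contribute nothing. Such a monomer is at distance at least
$\E R$ from one of the neighbors $r_{k_s\pm1}$ of each hinge, and bonds in
$\Lambda$ have length at most $\ell^\beta/\E$. For $\ell_0$ large its distance
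from the hinges is hence at least $\E R/2$. On a ball of radius $cR>a_h$ about
it, the five $\Theta_{k_s}$ are then all equal to $0$ or all equal to $1$. In
both cases $\Psi$ vanishes on this ball, in the second case by the four
components of \eqref{closure}. So $\bar u(r_i)=0=Y_i$. This proves the third
condition in \eqref{goal}.

Inserting \eqref{goal} into \eqref{lower} and recalling \eqref{upper2}, we
arrive at
\begin{equation}\label{both}
\frac{c\,R^2}{1+R^z/t}\le\Delta(t)\le C\,R^2\,(1+t/R^z)\ ,\qquad R=\ell^\nu\ ,
\end{equation}
for all $t>0$ and $\ell_0\le\ell\le N/36$. If $N\ge36\ell_0$ and
$1\le t\le N^{z\nu}$, we can choose $\ell$ in this range with $R^z$ within
constant factors of $t$. This completes the proof of \eqref{claim}:
\begin{equation}\label{result}
z=2+\frac1\nu\quad\mbox{(Rouse)}\ ,\qquad\qquad
z=3\quad\mbox{(Zimm, $d=3$)}\ .
\end{equation}
These are the values predicted in \cite{DeGennes} and obtained order by order
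in \cite{WieseI,WieseII}. Equation \eqref{claim} shows that, under the static
assumptions, strong coupling and the non-crossing constraint change the
monomer displacement by bounded factors only. Even a logarithmic correction is
excluded.

In high dimensions no assumption is left. Avena, Bolthausen and Ritzmann
\cite{ABR} treat standard Gaussian bonds in $d\ge5$, with a factor $1-\lambda$
for every pair of monomers within a distance $b\le1$. This is a chain of the
form \eqref{H}. For small $\lambda>0$ they prove that the partition function
$Z_n$ of $n$ bonds lies between constant multiples of $\mu^n$ for some
$\mu>0$, and that the end-to-end density obeys
\begin{equation}
P_n(y)\le C\Big[\varphi_{cn}(y)
+n^{-d/2}\sum_{j=1}^{\lceil n/2\rceil}j\,\varphi_{cj}(y)\Big]\ ,
\end{equation}
where $\varphi_s$ is the centered Gaussian density of variance $s$ per
component. Hence $P_n\le Cn^{-d/2}$, and its $p$-th moment is at most
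$C_pn^{p/2}$. Dropping the repulsion between the pieces $[0,i]$, $[i,j]$ and
$[j,N]$ gives
\begin{equation}
P_{ij}\le\frac{Z_iZ_{j-i}Z_{N-j}}{Z_N}\,P_{j-i}\le C\,P_{j-i}\ .
\end{equation}
So \eqref{S1}--\eqref{S3} hold with $\nu=1/2$ and $\theta=0$. The Rouse
dynamics of this chain therefore satisfies
$c\sqrt t\le\Delta(t)\le C\sqrt t$ for $1\le t\le N^2$, unconditionally.

It is worth noting that the lower bound uses the static assumptions only
through the probability that $\Phi_Q=1$ and $|h|\ge h_0$. If this probability
is $p_\ell$, the left inequality of \eqref{both} holds for any chain \eqref{H}
with an extra factor $p_\ell^2$. The quantity $p_\ell$ could be measured by
equilibrium sampling, with no simulation of the dynamics.

To conclude, static scaling in the form \eqref{S1}--\eqref{S3} implies the
dynamic exponents \eqref{result} for polymers, with matching bounds and
without an expansion. The result concerns the displacement of a monomer in
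equilibrium. It says nothing about the spectral gap, which rare knotted or
jammed configurations could make smaller, and it does not cover the marginal
dimension $d=4$, where $\nu\sigma=2$. A membrane has no point-like hinges, so
for $D>1$ we have obtained only the inequality \eqref{membrane}. There the
equality still rests on perturbation theory \cite{WieseI}.

\end{document}
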